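\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\proofsec}[1]{\par\vskip5pt\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\lh}{\mathcal{B}(\hil)}
\newcommand{\tc}{\mathcal{T}(\hil)}
\newcommand{\hs}{\mathcal{T}_2(\hil)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}[1]{\mathrm{tr}[#1]}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\zc}[1]{\textup{(Z\,#1)}}

\begin{document}
\title[Zero set criteria for phase space observables]{A short proof of the zero set criteria for covariant phase space observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiukas, Lahti, Schultz and Werner characterized three density properties of the phase space translates of a trace class operator by the zeros of its Weyl transform. The translates span a dense subspace of the trace class iff there are no zeros, a dense subspace of the Hilbert-Schmidt class iff the zeros form a null set, and a weak*-dense subspace of the bounded operators iff the zero set has no interior. For a density operator the last property is informational completeness. We prove all three criteria directly from the Plancherel theorem. Wiener's approximation theorem, together with the convolution calculus that transfers it to operators, is replaced by one Hilbert space identity and an estimate of the form $\|M\|\leq\frac12\|M\|$.
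\end{abstract}

\maketitle

\section{Introduction}
A measurement can serve for quantum tomography only if its statistics determine the state, a property known as {\it informational completeness} \cite{Prugovecki}. Which covariant phase space observables have this property was decided by Kiukas, Lahti, Schultz and Werner \cite{KLSW}, as one part of a theorem with three parts. The purpose of this paper is to give a simpler proof of the whole theorem.

Let $X=\R^2$ be the phase space of one degree of freedom, and let $W(x)$, $x\in X$, be the Weyl operators on $\hil=\LL^2(\R)$. Given a trace class operator $T$, we assign to each bounded operator $A$ the function
\begin{equation}\label{density}
 f_A(x)=\tr{A\,W(x)TW(x)^*}.
\end{equation}
When $T$ and $\rho$ are density operators, $f_\rho$ is the outcome density, in the state $\rho$, of the observable generated by $T$. Informational completeness thus means that $f_\rho$ determines $\rho$. The relevant object is the zero set of the Weyl transform of $T$,
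\[
 Z(T)=\{y\in X\mid \widehat T(y)=0\},\qquad \widehat T(y)=\tr{TW(y)},
\]
on which \cite{KLSW} considers the following conditions:
\begin{itemize}
\item[\zc1] $Z(T)=\emptyset$,
\item[\zc2] $Z(T)$ is a Lebesgue null set,
\item[\zc3] $X\setminus Z(T)$ is dense in $X$.
\end{itemize}
The theorem \cite[Prop.~4]{KLSW}, restated as Prop.~\ref{propZ} below, says that they are equivalent to the injectivity of $A\mapsto f_A$ on the bounded, the Hilbert-Schmidt, and the trace class operators, respectively. The first equivalence goes back to Werner \cite{Werner}.

The one deep implication is the sufficiency of \zc1. In \cite{KLSW} it is obtained in two stages. First the problem is transferred to functions. This uses the convolutions of quantum harmonic analysis, with their integrability and associativity properties, and a chain of equivalent density and injectivity conditions. Then Wiener's approximation theorem \cite{Wiener} is quoted. The later treatments \cite{LS,FG} also rest on Wiener's theorem.

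Here neither stage is needed. We write $T$ as a product of two Hilbert-Schmidt operators, which makes $\widehat T$ a scalar product of two continuous vector valued functions. Replacing one of them by a constant on a small ball then gives the result. From Fourier analysis we assume only that the ordinary Fourier transform is unitary on $\LL^2$ and injective on $\LL^1$. The proof is complete by the end of Sect.~\ref{sec:zero}, where we also discuss the origin of its ingredients. The last two sections show that the three conditions are distinct, and that the proof applies to other phase spaces. The further results of \cite{KLSW} on the remaining Schatten classes are not our subject.

\section{Notations and preliminaries}
We write $\tc\subset\hs\subset\lh$ for the trace class, the Hilbert-Schmidt class and the bounded operators. Scalar products are linear in the second argument. On $\hs$ we use $\ip{F}{G}=\tr{F^*G}$, with norm $\|\cdot\|_2$. The trace class consists exactly of the products $BC^*$ with $B,C\in\hs$, and $\|BC^*\|_1\leq\|B\|_2\|C\|_2$. The symbol $\chi_U$ stands both for the indicator function of a set $U$ and for the operator of multiplication by it.

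Phase space carries the measure $dx=(2\pi)^{-1}dq\,dp$ and the symplectic form $\{(q,p),(q',p')\}=q'p-qp'$. The Fourier transform $\widehat g(x)=\int e^{-i\{s,x\}}g(s)\,ds$ is then unitary on $\LL^2(X)$. Applied to $h$ and a translate of $g$, this gives
\begin{equation}\label{shift}
 \int e^{-i\{x,y\}}\,\overline{\widehat h(x)}\,\widehat g(x)\,dx=\int\overline{h(s)}\,g(s+y)\,ds,
 \qquad g,h\in\LL^2(X).
\end{equation}

The Weyl operators are the unitaries $(W(q,p)\psi)(t)=e^{ip(t-q/2)}\psi(t-q)$. They are strongly continuous in $(q,p)$ and satisfy
\begin{equation}\label{weyl}
 W(x)W(y)=e^{i\{x,y\}/2}\,W(x+y).
\end{equation}
By finite rank approximation, $x\mapsto W(x)B$ is $\|\cdot\|_2$-continuous for each $B\in\hs$. Hence, for $S=BC^*\in\tc$, the translate $\alpha_x(S)=W(x)SW(x)^*$ is trace norm continuous in $x$, and $\widehat S(y)=\tr{SW(y)}$ is continuous in $y$. From \eqref{weyl} we get
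\begin{equation}\label{rules}
 \widehat{\alpha_x(S)}(y)=e^{-i\{x,y\}}\,\widehat S(y),\qquad
 \widehat{W(y)S}(s)=e^{i\{s,y\}/2}\,\widehat S(s+y).
\end{equation}

If $S$ has finite rank and integral kernel $S(t,t')$, then
\begin{equation}\label{kernel}
 \widehat S(q,p)=\int e^{ipt}\,S(t-q/2,\,t+q/2)\,dt .
\end{equation}
This is a measure preserving change of variables followed by a Fourier transform in one variable. So $S\mapsto\widehat S$ extends to a unitary map $\hs\to\LL^2(X)$, which is the well-known Plancherel theorem for the Weyl transform. On $\tc$ the extension agrees with the trace formula, since trace norm convergence implies both $\|\cdot\|_2$-convergence and uniform convergence of the transforms. In particular, a trace class operator is determined by its Weyl transform.

For $T\in\tc$ and $A\in\hs$, unitarity and \eqref{rules} give
\[
 f_{A^*}(x)=\ip{A}{\alpha_x(T)}=\int e^{-i\{x,y\}}\,\overline{\widehat A(y)}\,\widehat T(y)\,dy .
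\]
The product $\overline{\widehat A}\,\widehat T$ is integrable, so for $A\in\hs$
\begin{equation}\label{product}
 f_{A^*}=0\quad\Longleftrightarrow\quad\widehat A\,\widehat T=0\ \text{ almost everywhere}.
\end{equation}

\section{Regularity, injectivity and factorization}
We use the terminology of \cite{KLSW} for the three density properties.

\begin{definition}
An operator $T\in\tc$ is {\bf regular}, {\bf $2$-regular} or {\bf $\infty$-regular} if the linear span of its translates $\alpha_x(T)$ is, respectively, norm dense in $\tc$, norm dense in $\hs$, or weak*-dense in $\lh$.
\end{definition}

The first proposition is the standard translation into injectivity statements.

\begin{proposition}\label{propD}
An operator $T\in\tc$ is regular, $2$-regular or $\infty$-regular iff $A\mapsto f_A$ is injective on $\lh$, $\hs$ or $\tc$, respectively. A density operator $T$ is $\infty$-regular iff its observable is informationally complete.
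\end{proposition}

\begin{proof}
The equation $f_A=0$ says that the functional $\tr{A\,\cdot\,}$ annihilates all translates of $T$. In the three topologies of the definition, the continuous linear functionals are exactly those of this form with $A$ in $\lh$, $\hs$ and $\tc$. So the first claim is the Hahn-Banach theorem.

Let $T$ be a density operator. Injectivity on $\tc$ clearly implies informational completeness. Conversely, suppose that $f_A=0$ with $0\neq A\in\tc$. As $f_{A^*}=\overline{f_A}$, we may assume $A=A^*$. By \eqref{product} and continuity, $\tr A=\widehat A(0)\widehat T(0)=0$. The positive and negative parts of $A$ therefore have the same trace $c>0$. Dividing them by $c$ gives two different states with the same outcome density.
\end{proof}

For a merely bounded $A$ there is no function $\widehat A$, and we need a substitute for \eqref{product}. We let $A$ act on the Weyl transforms of other operators:
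\[
 L_A:\LL^2(X)\to\LL^2(X),\qquad L_A\widehat F=\widehat{AF}\quad(F\in\hs).
\]
This operator is bounded, and it vanishes only if $A=0$. We identify $\LL^2(X)\otimes\hs$ with the space of square integrable functions $\Phi:X\to\hs$. For $B\in\hs$, define $J_B:\LL^2(X)\to\LL^2(X)\otimes\hs$ by
\begin{equation}\label{J}
 (J_Bg)(s)=g(s)\,W(s)B,\qquad\text{so that}\qquad (J_B^*\Phi)(s)=\ip{W(s)B}{\Phi(s)}
\end{equation}
and $\|J_B\|=\|B\|_2$.

\begin{proposition}\label{propF}
Let $T=BC^*$ with $B,C\in\hs$. Then, for all $A\in\lh$ and $g,h\in\LL^2(X)$,
\begin{equation}\label{factor}
 \ip{J_Ch}{(L_A\otimes I)J_Bg}=\int f_A(x)\,\overline{\widehat h(x)}\,\widehat g(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
First let $A=W(y)$. By \eqref{rules} and \eqref{weyl}, the value of $(L_A\otimes I)J_Bg$ at $s$ is
\[
 e^{i\{s,y\}/2}\,g(s+y)\,W(s+y)B=g(s+y)\,W(s)W(y)B .
\]
Since $\ip{W(s)C}{W(s)W(y)B}=\widehat T(y)$, the left side of \eqref{factor} equals $\widehat T(y)\int\overline{h(s)}g(s+y)\,ds$. So does the right side, by \eqref{shift}, because $f_{W(y)}(x)=e^{-i\{x,y\}}\widehat T(y)$.

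This settles the general case once we know that each side has the form $\tr{AS}$ with $S\in\tc$ independent of $A$, for the two operators $S$ then have the same Weyl transform. On the right, $S$ is the Bochner integral $\int\overline{\widehat h(x)}\,\widehat g(x)\,\alpha_x(T)\,dx$. On the left, expand $J_Bg=\sum_j\widehat{F_j}\otimes E_j$ and $J_Ch=\sum_j\widehat{G_j}\otimes E_j$ in an orthonormal basis $(E_j)$ of $\hs$. The left side becomes $\sum_j\ip{G_j}{AF_j}$, so $S=\sum_jF_jG_j^*$. This series converges in trace norm, since $\sum_j\|F_j\|_2^2$ and $\sum_j\|G_j\|_2^2$ are finite.
\end{proof}

\section{Regularity and zero sets}\label{sec:zero}
We can now prove the theorem of Kiukas, Lahti, Schultz and Werner. As in \cite{KLSW}, the operator $T$ need not be positive.

\begin{proposition}\label{propZ}
For every $T\in\tc$,
\begin{itemize}
\item[(1)] regularity is equivalent to \zc1,
\item[(2)] $2$-regularity is equivalent to \zc2,
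\item[(3)] $\infty$-regularity is equivalent to \zc3.
\end{itemize}
In particular, the observable generated by a density operator $T$ is informationally complete iff \zc3 holds.
\end{proposition}

\begin{proof}
Throughout we use the injectivity conditions of Prop.~\ref{propD}.

\proofsec{\zc1 $\Rightarrow$ regularity}
Write $T=BC^*$ with $B,C\in\hs$, and let $A\in\lh$ satisfy $f_A=0$. Fix a compact set $K\subset X$ and a point $z\in X$, and put
\[
 m(s)=\ip{W(s)C}{W(z)B}=\tr{TW(s)^*W(z)} .
\]
Then $|m(s)|=|\widehat T(z-s)|$, so by \zc1 there is a $\delta>0$ with $|m|\geq\delta$ on $K$. Choose an open ball $U$ around $z$ such that
\begin{equation}\label{small}
 \|C\|_2\,\|W(z)B-W(s)B\|_2\leq\delta/2\qquad\text{for all }s\in U .
\end{equation}
We claim that the bounded operator $M=\chi_KL_A\chi_U$ is zero.

Prop.~\ref{propF}, applied to $\chi_Kh$ and $\chi_Ug$, shows that $J_C^*(M\otimes I)J_B=0$. Hence, by \eqref{J}, for any $g\in\LL^2(X)$ vanishing outside $U$,
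\begin{align*}
 m\cdot Mg&=J_C^*(M\otimes I)\bigl(g\otimes W(z)B\bigr)\\
 &=J_C^*(M\otimes I)\bigl(g\otimes W(z)B-J_Bg\bigr).
\end{align*}
The last bracket is the function $s\mapsto g(s)\bigl(W(z)B-W(s)B\bigr)$. As $Mg$ vanishes outside $K$ and $\|J_C^*\|=\|C\|_2$, we obtain from \eqref{small}
\[
 \delta\,\|Mg\|_2\leq\|m\cdot Mg\|_2\leq\frac\delta2\,\|M\|\,\|g\|_2 .
\]
Since $M=M\chi_U$, this means $\|M\|\leq\frac12\|M\|$, and the claim follows.

Now keep $K$ fixed and vary $z$. Countably many of the balls $U$ cover $X$, so $\chi_KL_A=0$. As $K$ was arbitrary, $L_A=0$, and thus $A=0$.

\proofsec{Regularity $\Rightarrow$ \zc1}
If $\widehat T(y)=0$, then $f_{W(y)}=0$ by \eqref{rules}, although $W(y)\neq0$.

\proofsec{\zc2 $\Leftrightarrow$ $2$-regularity}
The Weyl transform maps $\hs$ bijectively onto $\LL^2(X)$. So by \eqref{product}, $2$-regularity fails iff some non-zero element of $\LL^2(X)$ vanishes outside $Z(T)$, that is, iff $Z(T)$ has positive measure.

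\proofsec{\zc3 $\Leftrightarrow$ $\infty$-regularity}
Assume \zc3, and let $A\in\tc$ with $f_{A^*}=0$. By \eqref{product} and continuity, $\widehat A$ vanishes on the dense open set $X\setminus Z(T)$, and hence everywhere. So $A=0$.

If \zc3 fails, there are a point $z$ and an open ball $U$ with $z+U-U\subset Z(T)$. Define $F\in\hs$ by $\widehat F=\chi_U$, and let $A=FF^*W(z)^*$. This is a non-zero trace class operator, and
\[
 \widehat A(y)=\ip{W(z)F}{W(y)F}.
\]
By \eqref{rules}, the Weyl transforms of $W(z)F$ and $W(y)F$ vanish outside $U-z$ and $U-y$, respectively. These sets are disjoint unless $y\in z+U-U$. Therefore $\widehat A\,\widehat T=0$, and $f_{A^*}=0$ by \eqref{product}.
\end{proof}

Let us compare this with earlier work. The necessity of \zc1, part (2) and the sufficiency of \zc3 are in substance the short arguments of \cite{KLSW}, stated without convolutions. For the necessity of \zc3, that paper convolves a regular operator with the Fourier transform of a smooth bump function. The product $FF^*$ used above needs neither object. It is the operator version of the usual construction of compactly supported elements of a Fourier algebra \cite{Eymard}.

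The main saving is in the first implication. A complete proof along the established route consists of the transfer to functions and, in addition, a proof of Wiener's theorem. The textbook proof of the latter \cite[Ch.~9]{Rudin} uses an $\LL^1$-estimate for dilated cutoff functions, local inversion in the convolution algebra, and supports of distributions; other proofs are given in \cite{Korevaar,Esterle}. Smooth cutoffs enter because the Fourier transform of an integrable function cannot jump. Our estimate takes place in $\LL^2(X)$, where cutting off with an indicator function is an orthogonal projection, and where the required smallness \eqref{small} is just the continuity of $s\mapsto W(s)B$.

The ingredients of this argument have known relatives. Treating a non-vanishing transform as locally almost constant is Wiener's idea \cite{Wiener}. Identity \eqref{factor} is a projective form of Fell's absorption principle \cite{Fell}, or of the representation of Herz-Schur multipliers by scalar products \cite{BF}. Testing an operator by the compressions $\chi_K(\cdot)\chi_U$ is how supports are defined in Arveson's operator synthesis \cite{Arveson}, whose connection with spectral synthesis is developed, for example, in \cite{ST,AKT}. What we add is the observation that, for the Weyl operators, these ideas combine into a direct proof of Prop.~\ref{propZ}(1).

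\section{Strict implications}
It was shown in \cite{KLSW} that neither of the implications \zc1$\Rightarrow$\zc2$\Rightarrow$\zc3 can be reversed, even for positive $T$. This too follows from \eqref{shift}, by the familiar construction of positive definite functions as autocorrelations. We claim no novelty for it; compare \cite{CHST}.

\begin{proposition}
Every closed set $Z\subset X$ with $Z=-Z$ and $0\notin Z$ equals $Z(T)$ for some density operator $T$. In particular, there are density operators satisfying \zc2 but not \zc1, and others satisfying \zc3 but not \zc2.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the projection onto the vector $\pi^{-1/4}e^{-t^2/2}$, so that $\widehat\Gamma(q,p)=e^{-(q^2+p^2)/4}$ by \eqref{kernel}. For a non-empty bounded open set $O$, put $g=\chi_O/\|\chi_O\|_2$ and $T_O=\int|\widehat g(x)|^2\alpha_x(\Gamma)\,dx$. This is a density operator, and by \eqref{rules} and \eqref{shift}
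\[
 \widehat{T_O}(y)=\widehat\Gamma(y)\int g(s)\,g(s+y)\,ds .
\]
This function is strictly positive on the open set $O-O$ and zero elsewhere. Given $y\notin Z$, take $O=U\cup(y+U)$ with $U$ a ball around $0$. Then $O-O=\{0,y,-y\}+U-U$ contains $y$, and it avoids $Z$ if $U$ is small. Hence $X\setminus Z=\bigcup_{n\geq1}(O_n-O_n)$ for some sequence of such sets, and $T=\sum_{n\geq1}2^{-n}T_{O_n}$ has $Z(T)=Z$.

For the two examples take $Z=(D\cup-D)\times\R$, where $D\subset[1,2]$ is a single point in the first case and a Cantor set of positive measure in the second.
\end{proof}

\section{Extensions to more general phase spaces}
The proof of Prop.~\ref{propZ} used no dilations and no example of a regular operator, so it does not depend on the linear structure of $X$. We therefore also recover the extension of the three criteria to the product groups considered in \cite{KLSW}. For quantum harmonic analysis on general abelian phase spaces, see \cite{FG}.

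\begin{proposition}
Let $G$ be a second countable locally compact abelian group. Let $X=G\times\widehat G$ carry the product of mutually dual Haar measures, and set $(W(a,\gamma)\psi)(t)=\gamma(t)\psi(t-a)$ on $\hil=\LL^2(G)$. Then Props.~\ref{propD}--\ref{propZ} remain valid.
\end{proposition}

\begin{proof}
For $x=(a,\gamma)$ and $y=(b,\eta)$, replace $e^{i\{x,y\}/2}$ by $\overline{\eta(a)}$, and $e^{i\{x,y\}}$ by $\gamma(b)\overline{\eta(a)}$. Then \eqref{weyl} and \eqref{rules} hold by direct computation, and \eqref{shift} holds by the Plancherel theorem on $G\times\widehat G$. Formula \eqref{kernel} becomes $\widehat S(a,\gamma)=\int\gamma(t)S(t-a,t)\,dt$, so the Weyl transform is unitary by the Plancherel theorem on $G$. The space $X$ is second countable and $\sigma$-compact, and its non-empty open sets have positive measure. The proofs now apply as written, with relatively compact open neighbourhoods in place of balls.
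\end{proof}

\end{document}
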